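\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\al}{\mathfrak{a}_{\Omega}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\Ls}{\bs{L}^{2}_{\sigma,\tau}(\Omega)}

\title{The Alexander polynomial and the instability of potential flows with Navier-type boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

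\begin{document}
\maketitle

\begin{abstract}
In this article we study the stability of potential flows for the three dimensional Navier-Stokes equations with Navier-type boundary conditions, in a bounded domain whose first Betti number is one. These flows are the only steady states, and they are parametrized by their circulation $R$. We prove that the linearized problem has a stationary solution with non zero vorticity if and only if $e^{R}$ is a root of the Alexander polynomial of the domain. When this polynomial is negative at $e^{R}$, the flow is linearly and nonlinearly unstable. Neither the shape of the domain nor the boundary flux enters these criteria. For instance, the flow around a wire tied in a figure-eight knot is unstable for every $|R|>\log\frac{3+\sqrt5}{2}$. By duality we deduce that a steady, incompressible and irrotational flow in a bounded domain of $\R^3$ with perfectly conducting walls can be a kinematic dynamo, at all magnetic Reynolds numbers above an explicit value.
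\end{abstract}

\tableofcontents

\section{Introduction}
We consider the Navier-Stokes equations without external force
\begin{equation}\label{ns}
\frac{\partial\bs u}{\partial t}-\Delta\bs u+\bs u\cdot\nabla\bs u+\nabla\pi=\bs 0,\qquad \dv\bs u=0\qquad\text{in }\Omega,
\end{equation}
where $\Omega$ is a bounded connected open subset of $\R^3$ with boundary $\Gamma$ of class $C^\infty$ and outward unit normal $\bs n$. The unknowns are the velocity $\bs u$ and the pressure $\pi$, and the viscosity is normalized to $1$. We impose the Navier-type boundary conditions
\begin{equation}\label{bc}
\bs u\cdot\bs n=g,\qquad \curl\bs u\times\bs n=\bs 0\qquad\text{on }\Gamma,
\end{equation}
where $g\in C^\infty(\Gamma)$ has mean zero and does not depend on time. The main case is $g=0$. On a flat wall, \eqref{bc} is then the frictionless slip law of Navier \cite{Navier}.

Under these conditions viscosity does not act on irrotational flows. If $\Omega$ is not simply connected, the fluid may therefore circulate for ever along a harmonic vector field tangent to $\Gamma$. Such fields form the kernel of the Stokes operator, and every solution of the Stokes problem with $g=0$ converges exponentially to one of them (see Al Baba, Amrouche and Escobedo \cite{AAE}). For the local theory of the nonlinear problem we refer to Miyakawa \cite{Miyakawa} and Mitrea and Monniaux \cite{MM}.

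Our purpose is to decide whether these equilibria remain stable for \eqref{ns} when their circulation is not small. The neighbouring problems suggest that they do. In two dimensions the vorticity vanishes on $\Gamma$ and the enstrophy decays exponentially, whatever the circulation. With the stress-free condition of Navier the equilibria are Killing fields, and Shao, Simonett and Wilke \cite{SSW} proved that all of them are stable. We know of no earlier answer for \eqref{bc} in three dimensions. We show that the answer is negative, and that instability can be forced by the topology of $\Omega$ alone.

Throughout the paper we assume:

\medskip
\textbf{Condition K}: the first Betti number of $\Omega$ is equal to $1$.
\medskip

A typical example is a container diffeomorphic to a ball, from which a tubular neighbourhood of a knot (a ``wire'') has been removed. The shapes of the container and of the wire are arbitrary.

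\subsection{Potential flows and the Alexander polynomial.}
Fix a loop $\mathcal C$ generating $H_1(\Omega;\mathbb Z)\simeq\mathbb Z$. There is a unique smooth field $\bs h$ such that
\[
\curl\bs h=\bs 0,\quad \dv\bs h=0\ \text{ in }\Omega,\qquad \bs h\cdot\bs n=0\ \text{ on }\Gamma,\qquad \oint_{\mathcal C}\bs h\cdot\mathrm d\bs x=1 .
\]
We call \emph{potential flow} any real curl free field $\bs U\in\bs C^\infty(\overline\Omega)$. It can be written as
\begin{equation}\label{U}
\bs U=\nabla\chi+R\,\bs h,\qquad \chi\in C^\infty(\overline\Omega),\qquad R=\oint_{\mathcal C}\bs U\cdot\mathrm d\bs x .
\end{equation}
For a fluid of viscosity $\nu$, the number $R$ is the circulation divided by $\nu$. The smooth steady solutions of \eqref{ns}, \eqref{bc} are exactly the fields \eqref{U} with $\Delta\chi=0$, $\partial_{\bs n}\chi=g$ and $R\in\R$ arbitrary (Proposition \ref{steady}).

Under Condition K the domain is the exterior of a knot, with finitely many balls removed (Section \ref{cover}). We denote by $\al$ the Alexander polynomial of this knot, with the usual normalization
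\[
\al\in\mathbb Z[s,s^{-1}],\qquad \al(s)=\al(s^{-1}),\qquad \al(1)=1 .
\]
In the example above, $\al$ is the Alexander polynomial of the wire.

\subsection{The linearized problem.}
The linearization of \eqref{ns}, \eqref{bc} at a potential flow $\bs U$ is
\begin{equation}\label{lin}
\left\{
\begin{array}{rcl}
\dfrac{\partial\bs v}{\partial t}-\Delta\bs v+\curl\bs v\times\bs U+\nabla q=\bs 0,&\dv\bs v=0&\text{in }\Omega,\\[2mm]
\bs v\cdot\bs n=0,&\curl\bs v\times\bs n=\bs 0&\text{on }\Gamma.
\end{array}\right.
\end{equation}
The field $\bs h$ is always a stationary solution, corresponding to a change of $R$. We denote by $L_{\bs U}$ the generator of \eqref{lin} modulo this trivial solution (see \eqref{defL}). It has compact resolvent. We denote by $N(\bs U)$ the number of its eigenvalues in $(0,\infty)$, counted with algebraic multiplicity. Our first main result is the following.

\begin{theo}\label{main}
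Let $\Omega$ satisfy Condition K and let $\bs U$ be any potential flow, with circulation $R$.

\noindent\textbf{(i)} If $R=0$, all the eigenvalues of $L_{\bs U}$ are real and negative.

\noindent\textbf{(ii)} Zero is an eigenvalue of $L_{\bs U}$ if and only if $\al(e^{R})=0$.

\noindent\textbf{(iii)} If $\al(e^{R})\neq0$, then
\begin{equation}\label{parity}
(-1)^{N(\bs U)}=\operatorname{sign}\al(e^{R}).
\end{equation}
In particular, if $\al(e^R)<0$, Problem \eqref{lin} has a real solution $e^{\sigma t}\bs v(\bs x)$ with $\sigma>0$ and $\curl\bs v\neq\bs 0$.
\end{theo}

We stress that no smallness, symmetry or separation of scales is assumed, and that $\chi$ plays no role in (ii) and (iii).

\begin{coro}\label{examples}
\textbf{(i)} If the knot is the figure-eight knot, every potential flow with
\[
|R|>\log\frac{3+\sqrt5}{2}=0.9624\ldots
\]
is linearly unstable.

\noindent\textbf{(ii)} For every $R_0>0$ there is a knot type such that, in every domain of this type, all potential flows with $|R|\ge R_0$ are linearly unstable.

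\noindent\textbf{(iii)} If $\Omega$ is a solid torus, or if the knot is the trefoil, zero is never an eigenvalue of $L_{\bs U}$.
\end{coro}

The proof uses the expression
\begin{equation}\label{DU}
D_{\bs U}\bs w=\curl\bs w+\bs U\times\bs w=e^{-\varphi}\curl(e^{\varphi}\bs w),
\end{equation}
where $\varphi$ is any local potential of $\bs U$. This is the deformation of the exterior derivative used by Witten \cite{Witten} when $\varphi$ is single valued, and by Novikov \cite{Novikov} when it is not. Part (i) is the classical self-adjointness of Witten's Laplacian, and we include it only for comparison. It is also classical that the twisted cohomology of a knot exterior jumps at the roots of the Alexander polynomial (Burde \cite{Burde}, de Rham \cite{deRham}, Milnor \cite{Milnor}). The operator $L_{\bs U}$ is not self-adjoint, since it mixes $\curl$ and $D_{\bs U}$. Operators built from two different differentials appear in the work of Cappell and Miller \cite{CM} on analytic torsion, which we do not use. The new point here is that, by the maximum principle, the neutral modes of the adjoint of $L_{\bs U}$ satisfy the first order equation $D_{\bs U}\bs w=\bs 0$, and represent each twisted cohomology class exactly once. The same holds for Jordan chains with respect to $R$. Formula \eqref{parity} then follows from the Leray-Schauder index.

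\subsection{The nonlinear problem.}
Our second main result shows that the instability persists for the full equations.

\begin{theo}\label{nonlinear}
Let $\bs U=\nabla\chi+R\bs h$ be a steady solution of \eqref{ns}, \eqref{bc} with $\al(e^R)<0$.

\noindent\textbf{(i)} There exist $a>0$ and a strong solution $\bs u$ of \eqref{ns}, \eqref{bc} on $(-\infty,0]$ such that
\[
\|\bs u(t)-\bs U\|_{\bs H^1(\Omega)}\le Ce^{at}\quad\text{for } t\le0,\qquad\curl\bs u(0)\ne\bs 0 .
\]
Thus initial data arbitrarily close to $\bs U$ in $\bs H^1(\Omega)$ reach a fixed positive distance, in $\bs L^2(\Omega)$, from the set of all steady solutions.

\noindent\textbf{(ii)} If $g=0$, then $\bs u$ extends to a weak solution for all $t\in\R$, and
\[
\bs u(t)\longrightarrow R'\bs h\quad\text{in }\bs L^2(\Omega)\text{ as }t\to+\infty,\qquad\text{with }|R'|<|R|.
\]
\end{theo}

\subsection{Irrotational dynamos.}
A magnetic field $\bs B$ in a conducting fluid of velocity $\bs U$, enclosed by perfectly conducting walls, satisfies
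\begin{equation}\label{induction}
\left\{
\begin{array}{rcl}
\dfrac{\partial\bs B}{\partial t}-\Delta\bs B=\curl(\bs U\times\bs B),&\dv\bs B=0&\text{in }\Omega,\\[2mm]
\bs B\cdot\bs n=0,&\curl\bs B\times\bs n=\bs 0&\text{on }\Gamma.
\end{array}\right.
\end{equation}
Here the resistivity is $1$, so that $R$ is a magnetic Reynolds number. The flow is a \emph{kinematic dynamo} if \eqref{induction} has an exponentially growing solution.

\begin{theo}\label{dynamo}
Let $\bs U$ be a potential flow with $\bs U\cdot\bs n=0$ on $\Gamma$, for instance $\bs U=R\bs h$.

\noindent\textbf{(i)} If $\al(e^R)<0$, Problem \eqref{induction} has a non zero smooth solution $e^{\sigma t}\bs B(\bs x)$ with $\sigma>0$.

\noindent\textbf{(ii)} Problem \eqref{induction} has a non zero stationary solution with $\int_\Omega\bs B\cdot\bs h\dx=0$ if and only if $\al(e^R)=0$.
\end{theo}

The quantity $\int_\Omega\bs B\cdot\bs h\dx$ is the magnetic flux through a cut of $\Omega$, which is conserved by \eqref{induction}.

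Many dynamos are known \textit{in Euclidean space}. We mention those of Backus \cite{Backus}, Herzenberg \cite{Herzenberg} and Ponomarenko \cite{Ponomarenko}, the rigorous analyses of G\'erard-Varet and Rousset \cite{GVR} and Navarro-Fern\'andez and Villringer \cite{NFV}, and the recent work on fast dynamos of Coti Zelati, Sorella and Villringer \cite{CSV} and Rowan \cite{Rowan}. In all of them the flow has vorticity and is specially designed. We are not aware of an earlier steady, incompressible and irrotational dynamo in a domain of $\R^3$.

The closest earlier result concerns \textit{closed Riemannian manifolds}. Arnold, Zeldovich, Ruzmaikin and Sokolov \cite{AZRS} (see also \cite[Chapter V]{AK}) found an explicit dynamo on the mapping torus of the cat map, with a locally homogeneous curved metric. Their velocity is harmonic, and their threshold is the number in Corollary \ref{examples}(i). Oseledets \cite{Oseledets} related dynamo growth for maps of the torus to the action on homology. In contrast with \cite{AZRS}, our metric is Euclidean, the domain need not fiber over the circle, and nothing has to be known about the streamlines.

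\begin{rmk}
\rm Let us state what is not proved. Formula \eqref{parity} does not exclude pairs of unstable eigenvalues, real or complex, so we do not claim stability when $\al(e^R)>0$. We give no lower bound for the growth rate, so we do not claim that these dynamos are fast. Domains with first Betti number at least two are not treated.
\end{rmk}

\subsection{Plan of the paper.}
Section \ref{prelim} collects the notation and the known results that we use. In Section \ref{operators} we determine the steady states and define the linearized operator. Section \ref{neutral} is devoted to the neutral modes and is the core of the paper. Theorems \ref{main} and \ref{dynamo} are proved in Section \ref{instab}, and Theorem \ref{nonlinear} in Section \ref{time}.

\section{Notations and preliminary results}\label{prelim}

\subsection{Functional framework}
Vector fields and their spaces are written in bold. Spaces are real, and are complexified when we speak of spectra. We write $\|\cdot\|$ for the $L^2$ norm and set
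\[
\Ls=\{\bs v\in\bs L^2(\Omega);\ \dv\bs v=0\text{ in }\Omega,\ \bs v\cdot\bs n=0\text{ on }\Gamma\},
\]
\[
\bs X=\Big\{\bs v\in\Ls;\ \int_\Omega\bs v\cdot\bs h\dx=0\Big\},\qquad \bs V=\bs X\cap\bs H^1(\Omega).
\]
Let $P$ and $Q$ be the orthogonal projections of $\bs L^2(\Omega)$ onto $\Ls$ and $\bs X$. The space
\begin{equation}\label{Xperp}
\bs X^\perp=\nabla H^1(\Omega)\oplus\R\bs h
\end{equation}
consists of all the curl free fields of $\bs L^2(\Omega)$. For this fact and the next lemma, see \cite[Sections 2 and 3]{ABDG}.

\begin{lemma}\label{reg}
Let $m\geq0$ be an integer and let $\bs v\in\bs L^2(\Omega)$ have its curl and its divergence in $H^m(\Omega)$. If $\bs v\cdot\bs n=0$ or $\bs v\times\bs n=\bs 0$ on $\Gamma$, then $\bs v\in\bs H^{m+1}(\Omega)$. Moreover $\|\bs v\|_{\bs H^1(\Omega)}\le C\|\curl\bs v\|$ for all $\bs v\in\bs V$.
\end{lemma}

We equip $\bs V$ with the scalar product $(\!(\bs v,\bs w)\!)=\int_\Omega\curl\bs v\cdot\curl\bs w\dx$. If $\bs v\in\bs H^1(\Omega)$, then $Q\bs v$ belongs to $\bs V$ and has the same curl as $\bs v$.

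\begin{lemma}\label{orth}
Let $\bs Z\in\bs L^2(\Omega)$ be orthogonal to $\curl\bs v$ for all $\bs v\in\bs V$. Then $\bs Z=\nabla q$, where $q\in H^1(\Omega)$ is constant on each component of $\Gamma$.
\end{lemma}
\begin{proof}
The field $\bs Z$ is orthogonal to $\curl\bs v$ for all $\bs v\in\bs H^1(\Omega)$. Its extension by zero is therefore curl free in $\R^3$. It is the gradient of some $q\in H^1_{\rm loc}(\R^3)$, which is constant on each component of $\R^3\setminus\overline\Omega$.
\end{proof}

We also need the following properties of the Stokes operator (see \cite{Miyakawa} and \cite[Sections 3, 4 and 6]{AAE}).

\begin{prop}\label{stokes}
The operator $A\bs v=-\Delta\bs v=\curl\curl\bs v$, with domain
\[
\mathbf D(A)=\{\bs v\in\bs H^2(\Omega)\cap\Ls;\ \curl\bs v\times\bs n=\bs 0\text{ on }\Gamma\},
\]
is self-adjoint and non negative in $\Ls$, with compact resolvent and kernel $\R\bs h$. Moreover $\mathbf D(A^{1/2})=\bs H^1(\Omega)\cap\Ls$ and $\|A^{1/2}\bs v\|=\|\curl\bs v\|$.
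\end{prop}

\subsection{Some properties of the infinite cyclic covering}\label{cover}
The first Betti number of $\Omega$ is the sum of the genera of the components of $\Gamma$ (see \cite{CDG}). Hence $\Gamma$ consists of one torus $\Gamma_0$ and of spheres $\Gamma_1,\dots,\Gamma_I$, with $I\ge0$. In $\mathbb S^3$, each sphere bounds a ball disjoint from $\Omega$, and $\Gamma_0$ bounds a solid torus on at least one side (see \cite{Rolfsen}). Filling the spheres we thus obtain the exterior of a knot, possibly trivial, with the same fundamental group as $\Omega$.

Let $\widetilde\Omega$ be the infinite cyclic covering of $\overline\Omega$, and let $T$ generate its group of deck transformations. The lift of $\bs h$ has a smooth potential $\phi$ on $\widetilde\Omega$, and we choose $T$ so that $\phi\circ T=\phi+1$. The space $\mathcal M=H_1(\widetilde\Omega;\R)$ is a module over $\Lambda=\R[s,s^{-1}]$, with $s$ acting as $T$. It depends only on the fundamental group. We recall the following result (see \cite{Milnor} and \cite[Chapters 7 and 8]{Rolfsen}).

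\begin{prop}\label{module}
There exist non zero $p_1,\dots,p_m\in\Lambda$ such that
\[
\mathcal M\simeq\Lambda/(p_1)\oplus\dots\oplus\Lambda/(p_m),
\]
and $p_1\cdots p_m$ is equal to $\al$ up to a unit of $\Lambda$.
\end{prop}

We write $\ord_{s_0}p$ for the order of vanishing of $p\in\Lambda$ at $s_0>0$.

\subsection{Some auxiliary results on the Leray-Schauder index}
Let $C$ be a compact linear operator on a real Hilbert space, with $I+C$ invertible. Its index is
\begin{equation}\label{index}
\ind(I+C)=(-1)^\beta,
\end{equation}
where $\beta$ is the sum of the algebraic multiplicities of the eigenvalues of $C$ in $(-\infty,-1)$. This is the Leray-Schauder degree of $I+C$ on the unit ball (see \cite[Chapter 2]{Deimling}). It is multiplicative, and it is constant along norm continuous paths of invertible operators of this form.

\section{The steady states and the linearized operator}\label{operators}

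\subsection{The steady states}
We use the identity $\bs u\cdot\nabla\bs u=\curl\bs u\times\bs u+\frac12\nabla|\bs u|^2$.

\begin{prop}\label{steady}
A smooth field $\bs u$ with $\dv\bs u=0$ and $\bs u\cdot\bs n=g$ is a steady solution of \eqref{ns}, \eqref{bc} if and only if $\curl\bs u=\bs 0$.
\end{prop}
\begin{proof}
If $\curl\bs u=\bs 0$, take $\pi=-\frac12|\bs u|^2$. Conversely, set $\bs z=\curl\bs u$ and $\Pi=\pi+\frac12|\bs u|^2$, so that $\curl\bs z+\bs z\times\bs u+\nabla\Pi=\bs 0$. Taking the divergence gives the usual equation for the head pressure,
\[
\Delta\Pi-\bs u\cdot\nabla\Pi=|\bs z|^2 .
\]
Since $\bs z\times\bs n=\bs 0$, both $\curl\bs z\cdot\bs n$ and $(\bs z\times\bs u)\cdot\bs n$ vanish on $\Gamma$. Hence $\partial_{\bs n}\Pi=0$. By the strong maximum principle and Hopf's lemma \cite[Chapter 3]{GT}, $\Pi$ is constant, and so $\bs z=\bs 0$.
\end{proof}

\subsection{The linearized operator and its adjoint}
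For a potential flow $\bs U$ we define
\begin{equation}\label{defL}
\mathcal L_{\bs U}\bs v=-A\bs v-P(\curl\bs v\times\bs U)\quad\text{on }\mathbf D(A),\qquad L_{\bs U}=Q\mathcal L_{\bs U}\quad\text{on }\mathbf D(A)\cap\bs X .
\end{equation}
The perturbation of $-A$ is bounded from $\mathbf D(A^{1/2})$ to $\Ls$. Both operators therefore have compact resolvent and generate analytic semi-groups, on $\Ls$ and $\bs X$ respectively. Since $\mathcal L_{\bs U}\bs h=\bs 0$, they have the same non zero eigenvalues: if $\mathcal L_{\bs U}\bs v=\sigma\bs v+c\bs h$ with $\sigma\neq0$, then $\bs v+(c/\sigma)\bs h$ is an eigenfunction of $\mathcal L_{\bs U}$.

With the notation \eqref{DU}, the operator $-L_{\bs U}$ is associated with the form
\begin{equation}\label{form}
a_{\bs U}(\bs v,\bs w)=\int_\Omega\curl\bs v\cdot D_{\bs U}\bs w\dx,\qquad \bs v,\bs w\in\bs V .
\end{equation}
Its adjoint $-L_{\bs U}^*$ is associated with the transposed form, and has the same real eigenvalues with the same multiplicities. Define operators $K_{\bs U}$ and $J$ on $\bs V$ by
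\[
(\!(K_{\bs U}\bs w,\bs v)\!)=\int_\Omega(\bs U\times\bs w)\cdot\curl\bs v\dx,\qquad (\!(J\bs w,\bs v)\!)=\int_\Omega\bs w\cdot\bs v\dx .
\]
They are compact because $\bs V$ is compactly embedded in $\bs L^2(\Omega)$, and $K_{\bs U}$ is linear in $\bs U$. For $\bs w,\bs f\in\bs V$ and $\sigma\in\R$ we have
\begin{equation}\label{equiv}
(\sigma-L_{\bs U}^*)\bs w=\bs f\quad\Longleftrightarrow\quad(I+K_{\bs U}+\sigma J)\bs w=J\bs f .
\end{equation}
Finally, for $\bs w\in\bs V\setminus\{\bs 0\}$ and $\sigma>\frac14\|\bs U\|_\infty^2$,
\begin{equation}\label{coercive}
(\!((I+K_{\bs U}+\sigma J)\bs w,\bs w)\!)\ge\|\curl\bs w\|^2-\|\bs U\|_{\infty}\|\bs w\|\,\|\curl\bs w\|+\sigma\|\bs w\|^2>0 .
\end{equation}

\begin{rmk}
\rm The same computation shows that all the eigenvalues of $L_{\bs U}$ have negative real part when $\|\bs U\|_\infty^2$ is smaller than the first positive eigenvalue of $A$. Thus the equilibria $R\bs h$ of Corollary \ref{examples}(i) are linearly stable for small $|R|$, and lose their stability as $|R|$ grows.
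\end{rmk}

\subsection{Flows without circulation}
\begin{prop}\label{witten}
If $\bs U=\nabla\chi$, all the eigenvalues of $L_{\bs U}$ are real and negative.
\end{prop}
\begin{proof}
Let $L_{\bs U}\bs v=\sigma\bs v$ with $\bs v\neq\bs 0$, and set $\bs z=\curl\bs v$. Then $\bs z\ne\bs 0$, $\bs z\times\bs n=\bs 0$ on $\Gamma$, and $\sigma\bs v+\curl\bs z+\bs z\times\bs U=\bs y$ for some curl free $\bs y$. The field $\bs F=\sigma\bs v-\bs y$ satisfies
\[
e^{-\chi}\bs F+\curl(e^{-\chi}\bs z)=\bs 0,\qquad\curl\bs F=\sigma\bs z .
\]
Multiplying the first equation by $\overline{\bs F}$ and integrating by parts, we obtain
\[
\int_\Omega e^{-\chi}|\bs F|^2\dx+\overline\sigma\int_\Omega e^{-\chi}|\bs z|^2\dx=0 .
\]
Hence $\sigma\le0$. If $\sigma=0$, then $\bs F=\bs 0$ and $\curl(e^{-\chi}\bs z)=\bs 0$. Multiplying by $\overline{\bs v}$ then gives $\bs z=\bs 0$, a contradiction.
\end{proof}

\section{The neutral modes}\label{neutral}
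In this section $\bs U=\nabla\chi+R\bs h$ with $R\ne0$. We must count not only the solutions of $(I+K_{\bs U})\bs w=\bs 0$, but also their Jordan chains with respect to $R$. To do both at once, we fix $n\ge1$ and take coefficients in the ring
\[
\OO=\R[\varepsilon]/(\varepsilon^n).
\]
For a real vector space $E$, the elements of $E\otimes\OO$ are the sums $\sum_{j<n}\varepsilon^je_j$ with $e_j\in E$. The case $n=1$ is that of real coefficients. We set
\[
\bs U_\varepsilon=\bs U+\varepsilon\bs h,\qquad D\bs w=\curl\bs w+\bs U_\varepsilon\times\bs w,\qquad Gf=\nabla f+f\,\bs U_\varepsilon .
\]
Since $\bs U_\varepsilon$ is curl free,
\begin{equation}\label{complex}
D(Gf)=\bs 0,\qquad \dv(D\bs w)+\bs U_\varepsilon\cdot D\bs w=0 .
\end{equation}
Consider the spaces
\[
\mathcal N_n=\{\bs w\in\bs V\otimes\OO;\ (I+K_{\bs U}+\varepsilon K_{\bs h})\bs w=\bs 0\},
\]
\[
\mathcal Z=\{\bs w\in\bs C^\infty(\overline\Omega)\otimes\OO;\ D\bs w=\bs 0\},\qquad
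\mathcal B=G\big(C^\infty(\overline\Omega)\otimes\OO\big)\subset\mathcal Z .
\]
The aim of this section is the following theorem.

\begin{theo}\label{count}
If $R\ne0$, then for every $n\geq1$,
\[
\dim_\R\mathcal N_n=\sum_{i=1}^m\min\big(n,\ord_{e^R}p_i\big).
\]
\end{theo}

\subsection{Reduction to a first order system}
\begin{lemma}\label{first}
We have $\mathcal N_n=\mathcal Z\cap(\bs X\otimes\OO)$.
\end{lemma}
\begin{proof}
By definition, $\bs w\in\bs V\otimes\OO$ belongs to $\mathcal N_n$ if and only if $\bs Z=D\bs w$ is orthogonal to $\curl\bs v$ for all $\bs v\in\bs V$. This gives one inclusion.

Conversely, let $\bs w\in\mathcal N_n$. By Lemma \ref{orth}, $\bs Z=\nabla q$ with $q=\sum_{j<n}\varepsilon^jq_j$ constant on each $\Gamma_i$. We may assume that $q=0$ on $\Gamma_0$. By \eqref{complex},
\begin{equation}\label{eqq}
\Delta q+\bs U_\varepsilon\cdot\nabla q=0\qquad\text{in }\Omega,
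\end{equation}
so $q$ is smooth up to the boundary. Let $i\ge1$. The sphere $\Gamma_i$ has a simply connected collar in $\overline\Omega$, on which $\bs U=\nabla\varphi$ and $\bs h=\nabla\psi$. On this collar $e^{\varphi+\varepsilon\psi}\bs Z=\curl(e^{\varphi+\varepsilon\psi}\bs w)$. The flux of the curl of an $\bs H^1$ field through a closed surface vanishes. Therefore
\begin{equation}\label{flux}
\int_{\Gamma_i}e^{\varphi+\varepsilon\psi}\,\partial_{\bs n}q\,\mathrm dS=0,\qquad 1\le i\le I .
\end{equation}

Suppose that $q\neq0$, and let $q_j$ be its first non zero coefficient. The terms of order $\varepsilon^j$ in \eqref{eqq} and \eqref{flux} give
\[
\Delta q_j+\bs U\cdot\nabla q_j=0\ \text{ in }\Omega,\qquad\int_{\Gamma_i}e^{\varphi}\,\partial_{\bs n}q_j\,\mathrm dS=0,\quad1\le i\le I .
\]
Changing its sign if necessary, we may assume that $q_j$ has a positive maximum. Since $q_j=0$ on $\Gamma_0$, the strong maximum principle shows that this maximum is attained only on the boundary, and hence on some $\Gamma_i$ with $i\ge1$. It is attained at every point of $\Gamma_i$, because $q_j$ is constant there. Hopf's lemma gives $\partial_{\bs n}q_j>0$ on $\Gamma_i$, which contradicts the flux condition.

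Thus $\bs Z=\bs 0$. Since $\curl\bs w=-\bs U_\varepsilon\times\bs w$, repeated use of Lemma \ref{reg} shows that $\bs w$ is smooth on $\overline\Omega$.
\end{proof}

\subsection{The divergence and flux conditions}
The next lemma is the step where the first Betti number has to be exactly one.

\begin{lemma}\label{gauge}
The operator $Sf=(I-Q)(\nabla f+f\bs U)$ is an isomorphism from $H^1(\Omega)$ onto $\bs X^\perp$.
\end{lemma}
\begin{proof}
By \eqref{Xperp}, the map $f\mapsto\nabla f+\big(\int_\Omega f\dx\big)\bs h$ is an isomorphism between these spaces, and $S$ is a compact perturbation of it. It is therefore enough to prove that $S$ is injective.

Suppose that $f\neq0$ and $\bs j=\nabla f+f\bs U\in\bs X$. Then
\begin{equation}\label{FP}
\dv(\nabla f+f\bs U)=0\ \text{ in }\Omega,\qquad\partial_{\bs n}f+f\,\bs U\cdot\bs n=0\ \text{ on }\Gamma,
\end{equation}
so $f$ is smooth on $\overline\Omega$. We may assume that $f$ is positive somewhere.

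\textbf{(i)} We first prove that $f>0$ on $\overline\Omega$. For $\eta>0$ set $\psi_\eta=\min(f_+,\eta)/\eta$ and $E_\eta=\{0<f<\eta\}$. The identity $\int_\Omega\bs j\cdot\nabla\psi_\eta\dx=0$ reads
\[
\eta\,\|\nabla\psi_\eta\|^2=-\int_{E_\eta}f\,\bs U\cdot\nabla\psi_\eta\dx .
\]
Hence $\|\nabla\psi_\eta\|\le\|\bs U\|_\infty|E_\eta|^{1/2}$, which tends to $0$ with $\eta$. Since $\psi_\eta$ converges in $L^2(\Omega)$ to the indicator function of $\{f>0\}$, this function is constant almost everywhere. So $f\ge0$, and the strong maximum principle gives $f>0$ in $\Omega$. If $f$ vanished at a point of $\Gamma$, Hopf's lemma would give $\partial_{\bs n}f<0$ there, contrary to \eqref{FP}.

\textbf{(ii)} The field $\bs j/f=\nabla\log f+\bs U$ is curl free, hence orthogonal to $\bs j\in\bs X$. Thus $\int_\Omega|\bs j|^2/f\dx=0$ and $\bs U=-\nabla\log f$. This is impossible, since $R\ne0$.
\end{proof}

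\begin{coro}\label{quotient}
The inclusion $\mathcal N_n\subset\mathcal Z$ induces an isomorphism $\mathcal N_n\simeq\mathcal Z/\mathcal B$.
\end{coro}
\begin{proof}
The operator $(I-Q)G$ is triangular with respect to the powers of $\varepsilon$, with $S$ on the diagonal. By Lemma \ref{gauge} it is an isomorphism from $H^1(\Omega)\otimes\OO$ onto $\bs X^\perp\otimes\OO$. So for each $\bs w\in\mathcal Z$ there is exactly one $f\in H^1(\Omega)\otimes\OO$ such that $\bs w+Gf\in\bs X\otimes\OO$. The coefficients of $f$ solve, one after the other, problems of the form \eqref{FP} with smooth right hand sides, so they are smooth. By Lemma \ref{first}, each class of $\mathcal Z/\mathcal B$ therefore contains exactly one element of $\mathcal N_n$.
\end{proof}

\subsection{Computation of the quotient}
Set $\lambda=e^{R+\varepsilon}\in\OO$. Both $\lambda$ and $1-\lambda$ are invertible in $\OO$, because $R\neq0$. We regard $\OO$ as a $\Lambda$-module, with $s$ acting as multiplication by $\lambda$. The following lemma is a form of de Rham's theorem with local coefficients. We give the proof for the reader's convenience.

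\begin{lemma}\label{periods}
We have $\mathcal Z/\mathcal B\simeq\operatorname{Hom}_\Lambda(\mathcal M,\OO)$.
\end{lemma}
\begin{proof}
We use the same letter for a function on $\overline\Omega$ and its lift to $\widetilde\Omega$. Set $\Phi=\chi+(R+\varepsilon)\phi$, so that $\nabla\Phi=\bs U_\varepsilon$ and $e^{\Phi}\circ T=\lambda e^{\Phi}$. By \eqref{DU}, the map
\[
\bs w\longmapsto\alpha=e^{\Phi}\,\bs w\cdot\mathrm d\bs x
\]
is a bijection from $\mathcal Z$ onto the smooth closed $\OO$-valued $1$-forms on $\widetilde\Omega$ such that $T^*\alpha=\lambda\alpha$. It sends $Gf$ to $\mathrm d(e^\Phi f)$. The periods of $\alpha$ define an element of $\operatorname{Hom}_\Lambda(\mathcal M,\OO)$, which is zero when $\bs w\in\mathcal B$. We show that the induced map on $\mathcal Z/\mathcal B$ is bijective.

\textbf{(i)} Suppose that the periods vanish, so that $\alpha=\mathrm dF$. Then $F\circ T-\lambda F$ is constant. Since $1-\lambda$ is invertible, we can add a constant to $F$ and obtain $F\circ T=\lambda F$. The function $f=e^{-\Phi}F$ then descends to $\overline\Omega$, and $\bs w=Gf\in\mathcal B$.

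\textbf{(ii)} Let $\ell\in\operatorname{Hom}_\Lambda(\mathcal M,\OO)$. By de Rham's theorem there is a smooth closed $\OO$-valued form $\alpha$ on $\widetilde\Omega$ with periods $\ell$. The form $T^*\alpha-\lambda\alpha$ has zero periods, so it equals $\mathrm dH$ for a smooth function $H$. Write $H=H_++H_-$, with $H_\pm$ smooth, $H_+=0$ where $\phi\le0$ and $H_-=0$ where $\phi\ge1$. Set
\[
F=\sum_{k\ge1}\lambda^{k-1}H_+\circ T^{-k}-\sum_{k\ge0}\lambda^{-k-1}H_-\circ T^{k}.
\]
Both sums are locally finite, and $F\circ T-\lambda F=H$. Therefore $\alpha'=\alpha-\mathrm dF$ has periods $\ell$ and satisfies $T^*\alpha'=\lambda\alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By Corollary \ref{quotient}, Lemma \ref{periods} and Proposition \ref{module},
\[
\mathcal N_n\simeq\bigoplus_{i=1}^m\{\xi\in\OO;\ p_i(e^{R+\varepsilon})\,\xi=0\}.
\]
If $k=\ord_{e^R}p_i$, then $p_i(e^{R+\varepsilon})$ is $\varepsilon^k$ times an invertible element of $\OO$. Its annihilator has dimension $\min(n,k)$.
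\end{proof}

\section{Instability results}\label{instab}

\subsection{The real spectrum of $K_{\bs h}$}
Although the compact operator $K_{\bs h}$ depends on the shape of $\Omega$, its non zero real eigenvalues do not.

\begin{prop}\label{mult}
Let $r\in\R\setminus\{0\}$. The algebraic multiplicity of $-1/r$ as an eigenvalue of $K_{\bs h}$ is $\ord_{e^r}\al$. In particular, $-1/r$ is not an eigenvalue if $\al(e^r)\neq0$.
\end{prop}
\begin{proof}
We apply Theorem \ref{count} with $\bs U=r\bs h$. Write $K=K_{\bs h}$ and $M=I+rK$. A sum $\sum_{j<n}\varepsilon^j\bs w_j$ belongs to $\mathcal N_n$ if and only if
\[
M\bs w_0=\bs 0,\qquad M\bs w_j=-K\bs w_{j-1},\quad1\le j\le n-1 .
\]
As $K$ and $M$ commute, these relations imply $M^{j+1}\bs w_j=\bs 0$. On $\ker M^n$ the operator $K=(M-I)/r$ is invertible. Hence any $\bs w_{n-1}\in\ker M^n$ determines exactly one such chain, through $\bs w_{j-1}=-K^{-1}M\bs w_j$. It follows that $\dim\ker M^n=\dim\mathcal N_n$. For large $n$ this number equals $\sum_i\ord_{e^r}p_i=\ord_{e^r}\al$.
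\end{proof}

\subsection{The linearized Navier-Stokes problem}
\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Proposition \ref{witten}. Since $\al(1)=1$, it also gives (ii) and (iii) when $R=0$. We now assume that $R\ne0$.

By \eqref{equiv}, the kernel of $L_{\bs U}^*$ is $\ker(I+K_{\bs U})=\mathcal N_1$. By Theorem \ref{count}, its dimension is the number of indices $i$ such that $p_i(e^R)=0$. This proves (ii).

To prove (iii), suppose that $\al(e^R)\neq0$. We compute the index of $I+K_{\bs U}$ in two ways.

\textbf{Step 1.} For $0\le\theta\le1$ the potential flow $\theta\nabla\chi+R\bs h$ has circulation $R$. By (ii) and the Fredholm alternative, $I+K_{\theta\nabla\chi+R\bs h}$ is invertible. Hence
\[
\ind(I+K_{\bs U})=\ind(I+RK_{\bs h}).
\]
The eigenvalues of $RK_{\bs h}$ in $(-\infty,-1)$ are of the form $-R/r$, with $r$ strictly between $0$ and $R$. By Proposition \ref{mult}, the sum $\beta$ of their multiplicities is the number of zeros of $r\mapsto\al(e^r)$ between $0$ and $R$, counted with multiplicity. As $\al(1)=1$, we obtain from \eqref{index}
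\begin{equation}\label{ind1}
\ind(I+K_{\bs U})=(-1)^\beta=\operatorname{sign}\al(e^R).
\end{equation}

\textbf{Step 2.} Fix $\sigma_1>\frac14\|\bs U\|_\infty^2$. By \eqref{coercive}, the operators $I+\theta K_{\bs U}+\sigma_1J$, $0\le\theta\le1$, are invertible, and $L_{\bs U}^*$ has no eigenvalue in $[\sigma_1,\infty)$. Since $J$ is self-adjoint and positive,
\[
\ind(I+K_{\bs U}+\sigma_1J)=\ind(I+\sigma_1J)=1 .
\]
On the other hand,
\[
I+K_{\bs U}+\sigma_1J=(I+K_{\bs U})(I+\sigma_1C),\qquad C=(I+K_{\bs U})^{-1}J .
\]
By \eqref{equiv}, $C$ is the restriction of $(-L_{\bs U}^*)^{-1}$ to $\bs V$, a space which contains all the generalized eigenfunctions of $L_{\bs U}^*$. The eigenvalues of $\sigma_1C$ in $(-\infty,-1)$ are thus the numbers $-\sigma_1/\sigma$, where $\sigma$ runs over the positive eigenvalues of $L_{\bs U}^*$, with the same algebraic multiplicities. Therefore
\[
1=\ind(I+K_{\bs U})\,(-1)^{N(\bs U)} .
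\]
Together with \eqref{ind1}, this is \eqref{parity}.

If $\al(e^R)<0$, then $N(\bs U)$ is odd. So $L_{\bs U}$, and hence $\mathcal L_{\bs U}$, has an eigenvalue $\sigma>0$ with a real eigenfunction. Its curl is not zero, since $\mathcal L_{\bs U}$ vanishes on the curl free fields of its domain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
For $k\ge1$, the twist knot with $2k$ half twists has Alexander polynomial $1+2k-k(s+s^{-1})$, and $k=1$ gives the figure-eight knot (see \cite{Rolfsen}). Thus
\[
\al(e^R)=1+2k-2k\cosh R<0\quad\Longleftrightarrow\quad\cosh R>1+\frac1{2k}.
\]
Taking $k=1$ proves (i), and taking $k$ large proves (ii). For a solid torus $\al=1$, and for the trefoil $\al(e^R)=2\cosh R-1>0$. This proves (iii).
\end{proof}

\subsection{The induction equation}
\begin{proof}[Proof of Theorem \ref{dynamo}]
Let $\sigma\in\R$ and $\bs B\in\bs V$, and set $\bs E=\curl\bs B-\bs U\times\bs B$. By \eqref{form}, the equation $L_{-\bs U}^*\bs B=\sigma\bs B$ means that
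\begin{equation}\label{weakB}
\sigma\int_\Omega\bs B\cdot\bs v\dx+\int_\Omega\bs E\cdot\curl\bs v\dx=0
\end{equation}
for all $\bs v\in\bs V$. Both terms are unchanged when $\bs v\in\bs H^1(\Omega)$ is replaced by $Q\bs v$, so \eqref{weakB} then holds for all $\bs v\in\bs H^1(\Omega)$. Equivalently,
\[
\sigma\bs B+\curl\bs E=\bs 0\ \text{ in }\Omega,\qquad\bs E\times\bs n=\bs 0\ \text{ on }\Gamma .
\]
Since $\dv\bs E=-\dv(\bs U\times\bs B)$, Lemma \ref{reg}, applied in turn to $\bs E$ and to $\bs B$, shows that both fields are smooth. On $\Gamma$ the fields $\bs U$ and $\bs B$ are tangent, so $\bs U\times\bs B$ is normal and $\bs E\times\bs n=\curl\bs B\times\bs n$. Hence $L_{-\bs U}^*\bs B=\sigma\bs B$ if and only if $e^{\sigma t}\bs B$ solves \eqref{induction}.

The flow $-\bs U$ has circulation $-R$, and $\al(e^{-R})=\al(e^R)$. Both assertions now follow from Theorem \ref{main} applied to $-\bs U$.
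\end{proof}

\begin{rmk}
\rm By Lemma \ref{first}, the stationary fields of Theorem \ref{dynamo}(ii) satisfy $\curl\bs B=\bs U\times\bs B$. In other words their electric field $\bs E$ vanishes identically.
\end{rmk}

\section{The time dependent Navier-Stokes problem}\label{time}
Let $\bs U$ be a steady solution. Then $\bs u=\bs U+\bs v$ solves \eqref{ns}, \eqref{bc} if and only if
\begin{equation}\label{pert}
\frac{\partial\bs v}{\partial t}=\mathcal L_{\bs U}\bs v+\mathcal F(\bs v),\qquad\mathcal F(\bs v)=-P(\curl\bs v\times\bs v).
\end{equation}
We call $\bs u$ a strong solution if $\bs v$ is continuous with values in $\mathbf D(A)$, is of class $C^1$ with values in $\Ls$, and satisfies \eqref{pert}.

\subsection{Solutions leaving the equilibrium}
We follow the usual construction of an unstable manifold for semilinear parabolic equations (see Henry \cite{Henry}).

\begin{proof}[Proof of Theorem \ref{nonlinear}(i)]
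Let $a$ be the largest real part of an eigenvalue of $\mathcal L_{\bs U}$. By Theorem \ref{main}, $a>0$. Choose an eigenvalue $\sigma$ with $\operatorname{Re}\sigma=a$, and an eigenfunction $\bs\psi$. Since $\curl\bs\psi\neq\bs 0$, we may assume that $\operatorname{Re}\curl\bs\psi\ne\bs 0$. Set $\bs v_1(t)=\operatorname{Re}(e^{\sigma t}\bs\psi)$.

Let $\bs Y=\mathbf D((I+A)^{7/8})$. By Proposition \ref{stokes} and interpolation, $\bs Y\subset\bs H^{7/4}(\Omega)\subset\bs L^\infty(\Omega)$. Hence
\[
\|\mathcal F(\bs v)-\mathcal F(\bs v')\|\le C(\|\bs v\|_{\bs Y}+\|\bs v'\|_{\bs Y})\|\bs v-\bs v'\|_{\bs Y}.
\]
Since $(\mathcal L_{\bs U}+A)(I+A)^{-1/2}$ is bounded, the operators $A$ and $-\mathcal L_{\bs U}$ have the same fractional power spaces of order at most one, and (see \cite[Section 1.4]{Henry})
\[
\|e^{t\mathcal L_{\bs U}}\bs f\|_{\bs Y}\le C\,t^{-7/8}e^{5at/4}\|\bs f\|,\qquad t>0 .
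\]
For $t_0\le0$, let $\mathcal S$ be the set of $\bs w\in C((-\infty,t_0];\bs Y)$ such that $\|\bs w(t)\|_{\bs Y}\le e^{3at/2}$. It is complete for the distance $d(\bs w,\bs w')=\sup_t e^{-3at/2}\|\bs w(t)-\bs w'(t)\|_{\bs Y}$. Define
\[
(\Psi\bs w)(t)=\int_{-\infty}^te^{(t-\tau)\mathcal L_{\bs U}}\mathcal F\big(\bs v_1(\tau)+\bs w(\tau)\big)\,\mathrm d\tau .
\]
We have $\|\bs v_1(\tau)+\bs w(\tau)\|_{\bs Y}\le Ce^{a\tau}$, and $\int_0^\infty\tau^{-7/8}e^{(5a/4-b)\tau}\,\mathrm d\tau$ is finite for $b=2a$ and $b=5a/2$. Therefore, with $C$ independent of $t_0$,
\[
\|(\Psi\bs w)(t)\|_{\bs Y}\le Ce^{2at},\qquad d(\Psi\bs w,\Psi\bs w')\le Ce^{at_0}d(\bs w,\bs w').
\]
If $-t_0$ is large, $\Psi$ is a contraction of $\mathcal S$ into itself. Let $\bs w$ be its fixed point. Then $\bs v=\bs v_1+\bs w$ is a mild solution of \eqref{pert} on $(-\infty,t_0]$, hence a strong solution (see \cite[Sections 3.3 and 3.5]{Henry}), and $\|\bs v(t)\|_{\bs Y}\le Ce^{at}$.

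Choose $t_k\to-\infty$ such that $e^{\sigma t_k}=e^{at_k}$. Then
\[
\|\curl\bs v(t_k)\|\ge e^{at_k}\|\operatorname{Re}\curl\bs\psi\|-Ce^{3at_k/2}>0
\]
for large $k$. It remains to take such a $t_k$ as the origin of time. The field $\bs u(0)$ is at a positive distance from the closed subspace $\bs X^\perp$, which contains all the steady solutions.
\end{proof}

\subsection{The loss of circulation}
\begin{proof}[Proof of Theorem \ref{nonlinear}(ii)]
Here $\bs U=R\bs h$ and $\bs u(t)\in\mathbf D(A)$ for $t\leq0$. The energy equality on $(-\infty,0]$ gives
\begin{equation}\label{loss}
\|\bs u(0)\|^2=R^2\|\bs h\|^2-2\int_{-\infty}^0\|\curl\bs u\|^2\,\mathrm dt<R^2\|\bs h\|^2 .
\end{equation}
We continue $\bs u$ for $t\ge0$ by the Galerkin method based on the eigenfunctions of $A$, as in the Dirichlet case \cite[Chapter III]{Temam}. This gives a function $\bs u\in L^2_{\rm loc}([0,\infty);\bs H^1(\Omega))$, weakly continuous with values in $\Ls$, such that
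\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\bs u\cdot\bs\varphi\dx+\int_\Omega\curl\bs u\cdot\curl\bs\varphi\dx+\int_\Omega(\curl\bs u\times\bs u)\cdot\bs\varphi\dx=0
\]
for all $\bs\varphi\in\mathbf D(A)$. Since $\Omega$ is bounded, the approximations converge strongly in $\bs L^2(\Omega)$ at almost every time, along a subsequence. Hence
\begin{equation}\label{energy}
\|\bs u(t)\|^2+2\int_\tau^t\|\curl\bs u\|^2\,\mathrm dt'\le\|\bs u(\tau)\|^2
\end{equation}
for $\tau=0$ and almost every $\tau>0$, and for all $t\ge\tau$.

Write $\bs u(t)=r(t)\bs h+\widetilde{\bs u}(t)$ with $\widetilde{\bs u}(t)\in\bs X$. Taking $\bs\varphi=\bs h$ and using Lemma \ref{reg}, we obtain
\[
\|\bs h\|^2\,|r'(t)|=\Big|\int_\Omega(\curl\bs u\times\widetilde{\bs u})\cdot\bs h\dx\Big|\le C\|\curl\bs u(t)\|^2 .
\]
By \eqref{energy} the right hand side is integrable on $(0,\infty)$, so $r(t)$ has a limit $R'$. Choose times $\tau_k\to\infty$ for which \eqref{energy} holds and $\|\curl\bs u(\tau_k)\|\to0$. Then $\|\widetilde{\bs u}(\tau_k)\|\to0$, and for $t\ge\tau_k$,
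\[
\|\widetilde{\bs u}(t)\|^2\le\|\widetilde{\bs u}(\tau_k)\|^2+\big(r(\tau_k)^2-r(t)^2\big)\|\bs h\|^2 .
\]
It follows that $\bs u(t)\to R'\bs h$ in $\bs L^2(\Omega)$. Finally, \eqref{loss} and \eqref{energy} give $|R'|<|R|$.
\end{proof}

\end{document}
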